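\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\con}{con}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Subdegree growth and Euclidean buildings]{Gaps in subdegree growth, and a characterisation of Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20B15, 20E42, 22D05, 05C25}


\begin{abstract}
Let $G$ be an infinite primitive permutation group with finite subdegrees, and let $(m_r)$ be its lower subdegree sequence. Smith asked which groups have subdegree growth between polynomial and exponential, and whether there are gaps in the possible rates that allow a group to be recognised from its growth.

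We find such a gap in every rank. Suppose $G$ contains a semiregular copy of $\Z^k$. Then either $\log m_r = O(r^{1/(k+1)})$, or $\log m_r \asymp r^{1/k}$ and a subgroup of finite index in the closure of $G$ acts strongly transitively on a Euclidean building of dimension $k$. The building is a product of trees and Bruhat--Tits buildings. No geometric hypothesis is made on the orbital graphs, and the theorem holds for all vertex-transitive groups of automorphisms of connected locally finite graphs.

In particular, a primitive group containing a permutation with an infinite cycle is either distance-transitive or satisfies $\log m_r = O(\sqrt r)$. All these exponents are best possible.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a vertex-transitive group of automorphisms of an infinite, connected, locally finite graph $\Gamma$ with vertex set $\Omega$. Every infinite primitive group with finite subdegrees arises in this way, since its non-diagonal orbital graphs are connected. Permutations act on the left. Fix $\alpha \in \Omega$. The orbits of $G_\alpha$ are the {\it suborbits} of $G$, and their sizes are its {\it subdegrees}. For $r \geq 0$, let $m_r$ be the least integer such that at least $r+1$ suborbits have size at most $m_r$. This is the {\it lower subdegree sequence} of \cite{smith}. We write $b_r$ for the number of suborbits in the ball of radius $r$ about $\alpha$, and $f \asymp g$ when $f/g$ is eventually bounded above and below by positive constants.

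The closure $\overline G$ of $G$ in the topology of pointwise convergence has the same suborbits as $G$. It is a second countable, totally disconnected, locally compact group, in which point stabilisers are compact and open. A subset of $\overline G$ is {\it bounded} if its closure is compact, and a closed subgroup is {\it cocompact} if its coset space is compact.

Let $\Gamma(m,K_{t+1})$ denote the tree-like graph whose lobes are complete graphs on $t+1$ vertices, with $m$ lobes at each vertex. Macpherson \cite{macpherson} and Ivanov \cite{ivanov} proved that there are no other infinite locally finite distance-transitive graphs. Adeleke and Neumann \cite[Remark 29.8]{AN} asked whether these graphs give the fastest subdegree growth among primitive groups. Smith \cite{smith} showed that a primitive group with more than one end is either distance-transitive, with exponential growth, or has at most polynomial growth. He conjectured that exponential growth forces distance-transitivity in general, and found a one-ended group whose growth lies strictly between polynomial and exponential. He then asked which groups have such intermediate growth, and whether gaps in the growth rates can identify a group.

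The natural examples of intermediate growth come from buildings. An action on a building is {\it strongly transitive} if it is transitive on pairs consisting of an apartment and a chamber in it. We shall say that $G$ is {\it Euclidean of dimension $k$} if an open subgroup of finite index in $\overline G$ has a continuous, proper, type-preserving and strongly transitive action on a thick locally finite Euclidean building of dimension $k$, each of whose irreducible factors is a tree or a Bruhat--Tits building. Our main result is that these groups are the extremal ones in every rank, and that a gap separates them from all others.

\begin{thm} \label{thm:main}
Suppose $\overline G$ contains a subgroup isomorphic to $\Z^k$, with $k \geq 1$, that acts semiregularly on $\Omega$. Then precisely one of the following holds:
\begin{enumerate}
\item[(i)] $G$ is Euclidean of dimension $k$, and $\log m_r \asymp r^{1/k}$;
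\item[(ii)] $\log m_r = O(r^{1/(k+1)})$.
\end{enumerate}
\end{thm}

When $k=1$ the hypothesis asks only for a permutation with an infinite cycle, and we obtain the optimal quantitative form of Smith's conjecture for groups containing one.

\begin{cor} \label{cor:dt}
Suppose $G$ is primitive and some element of $\overline G$ has an infinite cycle. Then either $G$ acts distance-transitively on $\Gamma(m,K_{t+1})$ for some $m,t \geq 2$, or $\log m_r = O(\sqrt r)$.
\end{cor}

Both results follow from a statement about the number of suborbits in balls, that is, about the growth of the double cosets of a compact open subgroup.

\begin{thm} \label{thm:balls}
Suppose $G$ is closed, and contains a subgroup $\Lambda \cong \Z^k$, with $k \geq 1$, no non-trivial element of which normalises a compact open subgroup of $G$. Then either $G$ is Euclidean of dimension $k$ and $b_r \asymp r^k$, or there exists $c>0$ such that $b_r \geq c r^{k+1}$ for all $r$.
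\end{thm}

The closest earlier results begin with a space of non-positive curvature. Caprace and Ciobotaru \cite{CC} characterised strong transitivity on a given Euclidean building by commutativity of a Hecke algebra. Caprace and Monod \cite{CM} classified the proper, geodesically complete CAT(0) spaces that admit a cocompact amenable group of isometries and have no point at infinity fixed by all isometries, and Monod \cite{monod} applied this to Gelfand pairs. Here the building has to be constructed from a counting hypothesis.

We do this in two stages. First we let the Hecke algebra act on the cosets of a contracting subgroup, and show that slow growth of $b_r$ makes the parabolic subgroups attached to $\Lambda$ cocompact. We then study the ends of certain Levi subgroups, and assemble these subgroups into a Tits system. The basic tools are Willis's tidy subgroups \cite{willis94, willis04} and the contraction groups and tree actions of Baumgartner and Willis \cite{BW}. The verification of Tits's axioms follows the classical pattern for algebraic groups, and the use of contraction groups to obtain the Moufang condition is suggested by \cite{CM}.

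These theorems do not determine all rates of growth. They say nothing about groups in whose closure every cycle is finite, and they do not classify the groups in case (ii). We return to this at the end of the paper.

From now on we assume that $G$ is closed, and write $K := G_\alpha$.

\section{Examples and preliminaries}

\subsection{Groups acting on buildings}

\begin{lemma} \label{lemma:euclid}
If $G$ is Euclidean of dimension $k$, then the number of suborbits of size at most $e^x$ is $O(x^k)$. Consequently $b_r = O(r^k)$ and $r^{1/k} = O(\log m_r)$.
\end{lemma}

\begin{proof}
Let $G_1$ be the strongly transitive subgroup and let $I \leq G_1$ be a chamber stabiliser; it is compact and open. By the Bruhat decomposition, $G_1$ is the union of double cosets $I g_w I$ indexed by the affine Weyl group, and thickness gives $|I : I \cap g_w I g_w^{-1}| \geq 2^{l(w)}$, where $l$ is the Coxeter length. There is a finite set $F$ such that $G = \bigcup_w K F g_w F K$.

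The logarithm of the size of the suborbit containing $g\alpha$ is $\ell(g) := \log |K : K \cap gKg^{-1}|$. This function is subadditive, and it changes by a bounded amount when $K$ is replaced by $I$. Hence $\ell \geq l(w) \log 2 - O(1)$ on $F g_w F$. The affine Weyl group is virtually $\Z^k$, so it has $O(x^k)$ elements of length at most $x$. This proves the first statement. The others follow, since balls in $\Gamma$ grow at most exponentially.
\end{proof}

\begin{example}
For $m,t \geq 2$, the group $\aut \Gamma(m,K_{t+1}) \Wr \sym(k)$ is primitive in its product action. It contains a semiregular copy of $\Z^k$, and its action on a product of $k$ trees shows that it is Euclidean of dimension $k$. Smith's group of intermediate growth is the case $k=2$. An example with an irreducible building is $\mathrm{PSL}_{k+1}(\mathbb{Q}_p)$, acting on the cosets of the image of $\mathrm{SL}_{k+1}(\Z_p)$.

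The examples of dimension $k+1$ also contain $\Z^k$. Thus, by Lemma~\ref{lemma:euclid}, the exponents in Theorem~\ref{thm:main}(ii) and Corollary~\ref{cor:dt} cannot be lowered, even for primitive groups.
\end{example}

\subsection{Tidy subgroups}

For $g \in G$ define
\begin{align*}
P_g &:= \{x \in G \mid \{g^n x g^{-n}\}_{n \geq 0} \text{ is bounded}\},\\
\con(g) &:= \{x \in G \mid g^n x g^{-n} \to 1 \text{ as } n \to \infty\},
\end{align*}
and put $M_g := P_g \cap P_{g^{-1}}$. These subgroups are unchanged when $g$ is replaced by a positive power.

\begin{thm} {\normalfont(\cite{willis94}, \cite[Proposition 3.4 and Corollary 3.17]{BW})} \label{thm:levi}
The subgroup $P_g$ is closed, and $\con(g)$ is normal in $P_g$. If $J$ is a closed subgroup of $P_g$ normalised by $g$, then $J = (J \cap M_g)(J \cap \con(g))$. In particular, $P_g = M_g \con(g)$. \qed
\end{thm}

\begin{thm} {\normalfont(\cite[Lemma 2.6 and \S\S 4--6]{willis04})} \label{thm:flat}
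Let $\Lambda \leq G$ be finitely generated and abelian. There exist a compact open subgroup $U \leq G$, non-zero homomorphisms $\rho_1, \ldots, \rho_q : \Lambda \to \Z$, and closed subgroups $U_1, \ldots, U_q$ of $U$ containing $U_0 := \bigcap_{\lambda \in \Lambda} \lambda U \lambda^{-1}$, with the following properties. For $\lambda \in \Lambda$, write $U(\lambda) := \bigcap_{n \geq 0} \lambda^{-n} U \lambda^n$. Then
\begin{enumerate}
\item[(a)] $U = U(\lambda) U(\lambda^{-1})$ and $U(\lambda) = U \cap P_\lambda$, and $\bigcup_{n \geq 0} \lambda^{-n} U(\lambda) \lambda^n$ is closed;
\item[(b)] $\lambda U_i \lambda^{-1}$ properly contains, equals, or is properly contained in $U_i$ according as $\rho_i(\lambda)$ is positive, zero or negative;
\item[(c)] $U(\lambda)$ is generated by $U_0$ and those $U_i$ with $\rho_i(\lambda) \leq 0$. \qed
\end{enumerate}
\end{thm}

The $U_i$ are the eigenfactors of \cite{willis04}. Part (c) is the factorisation of \cite[Theorem 4.6]{willis04}, taken with $\lambda$ placed in front of a sequence that separates the eigenfactors.

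Fix $\Lambda$ as in Theorem~\ref{thm:balls}, together with the data of Theorem~\ref{thm:flat}. Since $\Lambda \cap K = 1$, the group $\Lambda$ is discrete, and so it meets every compact subgroup trivially. Regard $\Lambda$ as a lattice in $V := \Lambda \otimes \R$, and the $\rho_i$ as linear forms on $V$. If all the $\rho_i$ vanish at $\lambda \in \Lambda$, then $U = U(\lambda) = U(\lambda^{-1})$ is normalised by $\lambda$, so $\lambda = 1$. Hence the $\rho_i$ span the dual of $V$.

We call the hyperplanes $\ker \rho_i$ {\it walls}, and the connected components of the complement of their union {\it cones}. By (c), the group $U(\lambda)$ depends only on the signs of the $\rho_i(\lambda)$. For a cone $C$ we may therefore write $U(C) := U(a)$, where $a \in \Lambda \cap C$. By (b) and (c),
\begin{equation} \label{eq:cone}
\lambda U(C) \lambda^{-1} \leq U(C) \quad \text{for all } \lambda \in \Lambda \cap \overline C.
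\end{equation}
Given $\mu \in \Lambda$, we have $a^n \mu \in C$ for all large $n$. It follows that
\[ N_C := \bigcup_{\mu \in \Lambda} \mu U(C) \mu^{-1} = \bigcup_{n \geq 0} a^{-n} U(C) a^n. \]
This is a closed subgroup normalised by $\Lambda$, and an increasing union of compact subgroups.

For $\Lambda' \leq \Lambda$, let $Z(\Lambda')$ be the group of those $g \in G$ whose conjugates under $\Lambda'$ form a bounded set. For $\lambda \in \Lambda$, let $\Lambda_\lambda$ consist of the elements of $\Lambda$ that lie on every wall through $\lambda$.

\begin{lemma} \label{lemma:basic}
Let $C$ be a cone and let $a \in \Lambda \cap C$.
\begin{enumerate}
\item[(a)] For every $\lambda \in \Lambda$, the group $U \cap M_\lambda$ is normalised by $\Lambda_\lambda$. Hence $Z(\Lambda_\lambda)$ is an open subgroup of $M_\lambda$ containing $U \cap M_\lambda$.
\item[(b)] If $\lambda \in \Lambda \cap \overline C$, then $\con(\lambda) \leq N_C \leq P_\lambda$.
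\item[(c)] $N_C \cap M_a = U_0$ and $N_C = U_0 \con(a)$. The group $\Lambda N_C$ is open in $P_a$, and therefore closed in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $U \cap M_\lambda = U(\lambda) \cap U(\lambda^{-1})$ is normalised by $\lambda$, and depends only on the signs of the $\rho_i(\lambda)$. If $\mu \in \Lambda_\lambda$ and $n$ is large, then $\lambda^n \mu$ has the same signs as $\lambda$. So $\lambda^n\mu$, and with it $\mu$, normalises $U \cap M_\lambda$. Taking $\lambda = a$, we find in particular that $U \cap M_a = U_0$.

(b) The second inclusion follows from (\ref{eq:cone}). For the first, put $O_j := a^{-j} U(-C) a^j$. These compact groups decrease to $U \cap M_a = U_0$, and $\lambda^{-1} O_j \lambda \leq O_j$ by (\ref{eq:cone}). Let $g \in \con(\lambda)$. For each $j$ and all large $n$,
\[ \lambda^n g \lambda^{-n} \in a^{-j} U a^j \subseteq O_j N_C, \]
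so $g \in O_j N_C$. As $N_C$ is closed, $g \in U_0 N_C = N_C$.

(c) We have $N_C \cap M_a = \bigcup_n a^{-n}(U \cap M_a)a^n = U_0$. Theorem~\ref{thm:levi} and (b) now give $N_C = U_0 \con(a)$. Finally, $\Lambda N_C$ contains $U \cap P_a$.
\end{proof}

\section{Enumeration of suborbits}

The suborbits of $G$ correspond to the double cosets $KgK$. To show that there are many of them, we produce many linearly independent measures that are invariant on both sides, and detect their independence on the cosets of $N_C$.

\begin{prop} \label{prop:count}
There exists $c>0$ such that $b_r \geq c r^k$ for all $r$. If $\Lambda N_C$ is not cocompact for some cone $C$, then $c$ can be chosen so that $b_r \geq c r^{k+1}$ for all $r$.
\end{prop}

\begin{proof}
Fix a cone $C$, and write $N := N_C$ and $Q := \Lambda N$. Let $G(r)$ be the compact set of those $g \in G$ with $d_\Gamma(\alpha, g\alpha) \leq r$. Then $G(r)G(s) = G(r+s)$. Choose an integer $e \geq 1$ with $U \subseteq G(e-1)$.

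Since $\Lambda$ normalises $N$, it acts on the right of $Y := K \backslash G / N$. This action is free. Indeed, if $KgN\lambda = KgN$, then $\lambda n \in g^{-1} K g$ for some $n \in N$. The image $\lambda$ of this element in the discrete group $Q/N \cong \Lambda$ then has finite order, so $\lambda = 1$. Thus the space $\R[Y]$ of finitely supported measures on $Y$ is a free module over the integral domain $\R[\Lambda]$, with a basis indexed by $K \backslash G / Q$.

For a compactly supported measure $\theta$ on $G$, let $[\theta] \in \R[Y]$ be its image. Let $\kappa$, $\upsilon$ and $\upsilon'$ be the Haar probability measures of $K$, $U$ and $U(-C)$ respectively. For $g \in G$ and $\lambda \in \Lambda \cap C$, put
\[ \theta_{g,\lambda} := \kappa * \delta_g * \upsilon * \delta_{\lambda^{-1}} * \upsilon
\quad \text{and} \quad \varphi_g := [\kappa * \delta_g * \upsilon]. \]
Since $U = U(-C)U(C)$ and $U(C) \leq N$, the measures $\upsilon$ and $\upsilon'$ have the same image in $G/N$. Moreover $\lambda^{-1} U(-C) \lambda \leq U$, so $\upsilon * \delta_{\lambda^{-1}} * \upsilon' = \upsilon * \delta_{\lambda^{-1}}$. Therefore
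\begin{equation} \label{eq:translate}
[\theta_{g,\lambda}] = \varphi_g \cdot \lambda^{-1}.
\end{equation}

Suppose $\varphi_{g_1}, \ldots, \varphi_{g_s}$ are linearly independent over $\R[\Lambda]$, with all $g_j \in G(er)$. For large $r$ there are at least $c' r^k$ elements $\lambda \in \Lambda \cap C \cap G(r)$, where $c'>0$ is constant. By (\ref{eq:translate}), the corresponding measures $\theta_{g_j, \lambda}$ are linearly independent over $\R$. They are invariant under $K$ on the left and under $K \cap U$ on the right, and are supported in $G(r')$, where $r' := (e+1)r + 2e$. Each double coset of $K$ is a union of at most $|K : K \cap U|$ double cosets of $(K, K \cap U)$. Hence
\[ |K : K \cap U| \, b_{r'} \geq c' s r^k. \]
Taking $s = 1$ gives the first statement.

Now suppose $Q$ is not cocompact. If $G(n+1)Q = G(n)Q$ for some $n$, then induction gives $G = G(n)Q$, which is impossible. So for each $j \geq 1$ we may choose $g_j \in G(je) \setminus G(je-1)Q$. The measure $\varphi_{g_j}$ has a non-zero coefficient at the basis element $K g_j Q$. For $i<j$ the corresponding coefficient of $\varphi_{g_i}$ is zero, because $K g_i U \subseteq G(je-1)$. As $\R[\Lambda]$ is a domain, the $\varphi_{g_j}$ are linearly independent over it. We may therefore take $s = r$, and the second statement follows.
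\end{proof}

\section{Walls and ends}
\label{section:walls}

In this section, and in the next until Proposition~\ref{prop:proper} has been proved, we assume that $\Lambda N_C$ is cocompact for every cone $C$. Put
\[ A := \Lambda U_0, \qquad M := Z(\Lambda), \qquad B_C := M N_C. \]
If $a \in \Lambda \cap C$ then, by Lemma~\ref{lemma:basic}, $M$ is open in $M_a$, and $B_C = M \con(a)$ is an open subgroup of $P_a$. Let $R$ be the commensurator of $A$, that is, the group of those $g \in G$ for which $A \cap gAg^{-1}$ has finite index in both $A$ and $gAg^{-1}$.

\begin{lemma} \label{lemma:weyl}
The index $|M:A|$ is finite, and there is a homomorphism $g \mapsto w_g$ from $R$ to $\mathrm{GL}(V)$ with the following properties.
\begin{enumerate}
\item[(a)] For $g \in R$ and $\Lambda' \leq \Lambda$, we have $g \in Z(\Lambda')$ if and only if $w_g$ fixes $\Lambda'$ pointwise. In particular, the kernel is $M$.
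\item[(b)] Each $w_g$ permutes the walls, and $g B_C g^{-1} = B_{w_g C}$.
\item[(c)] The image is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a \in \Lambda$ lies in a cone $C$, then $\Lambda N_C$ is open and cocompact in $P_a$, so it has finite index there. Since $M_a \cap \Lambda N_C = A$, the indices $|M_a : A|$ and $|M:A|$ are finite. On the other hand, if $\rho_i(\lambda) = 0$, then $U_i \leq M_\lambda$. Here $U_i \cap A = U_0$, and $|U_i : U_0|$ is infinite by Theorem~\ref{thm:flat}(b). Thus $\lambda \in \Lambda$ lies on a wall if and only if $|M_\lambda : A|$ is infinite.

Let $\pi : A \to \Lambda$ be the projection with kernel $U_0$. For $g \in R$, the homomorphism $x \mapsto \pi(g x g^{-1})$, defined on $A \cap g^{-1} A g$, is trivial on compact subgroups. It therefore equals $w_g \circ \pi$ for a unique linear map $w_g$, and $w_{gh} = w_g w_h$. For all $\lambda$ in a subgroup of finite index in $\Lambda$, we have
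\begin{equation} \label{eq:w}
g \lambda^n g^{-1} \in U_0 \, w_g(\lambda)^n \quad \text{for all } n \in \Z.
\end{equation}
This gives (a). It also shows that $g M_\lambda g^{-1} = M_{w_g(\lambda)}$ and $g \con(\lambda) g^{-1} = \con(w_g(\lambda))$ for such $\lambda$. Together with the first paragraph and the normality of $M$ in $R$, this gives (b).

Let $j := |M:A|!$. The $j$th powers of the elements of $M$ generate a subgroup of $A$ that is normal in $R$. Its image under $\pi$ is a lattice in $V$, invariant under every $w_g$. A subgroup of finite index in the image of $R$ preserves every wall. Each of its elements multiplies each $\rho_i$ by a rational eigenvalue of a matrix in $\mathrm{GL}_k(\Z)$, and so by $\pm 1$. Since the $\rho_i$ span the dual of $V$, we obtain (c).
\end{proof}

Fix a wall $H$. Put $\Lambda_H := \Lambda \cap H$ and $L := Z(\Lambda_H)$. If $\lambda \in \Lambda_H$ lies on no other wall, then $\Lambda_\lambda = \Lambda_H$. So, by Lemma~\ref{lemma:basic}(a), the group $L$ is open in $M_\lambda$, and $U_H := U \cap L = U \cap M_\lambda$ is normalised by $\Lambda_H$. (When $k=1$ we have $\lambda = 1$ and $L = G$.)

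Write $\Lambda = \Lambda_H \times \langle t \rangle$, and call the open half-space bounded by $H$ that contains $t$ the {\it positive side}. Define
\[ U_\pm := U(t^{\pm 1}) \cap L \quad \text{and} \quad N_\pm := \bigcup_{n \geq 0} t^{\mp n} U_\pm t^{\pm n}. \]
The groups $U_\pm = U_H \cap P_{t^{\pm 1}}$ are normalised by $\Lambda_H$. Every statement below has a counterpart in which the signs are reversed.

\begin{lemma} \label{lemma:wall}
\begin{enumerate}
\item[(a)] If $\mu \in \Lambda$ is on the positive side, then $N_+ \leq P_\mu$ and $N_+ \cap M_\mu = U_0$. If a cone $C$ is on the positive side, then $N_C \cap L = N_+$.
\item[(b)] Suppose such a cone $C$ has a facet in $H$, and $\lambda \in \Lambda$ lies in the relative interior of this facet. Then $L$ normalises $\con(\lambda)$, and $N_C = N_+ \con(\lambda)$.
\item[(c)] $\Lambda N_+$ is cocompact in $L$, and $U_H = U_- U_+$.
\end{enumerate}
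\end{lemma}

\begin{proof}
(a) A compact subset of $L$ is covered by finitely many cosets of $U_H$, so its $\Lambda_H$-conjugates have bounded union. Since $\mu \in t^j \Lambda_H$ for some $j>0$, it follows that $L \cap P_\mu = L \cap P_t$ and $L \cap M_\mu = L \cap M_t$. The group $U_+ \cap M_t = U \cap L \cap M_t$ is normalised by both $t$ and $\Lambda_H$, so it equals $U_0$. This proves the first sentence. For $a \in \Lambda \cap C$ we have $U(a) \cap L = U_+$, whence $N_C \cap L = \bigcup_n a^{-n} U_+ a^n = N_+$.

(b) We have $L \leq P_\lambda$. As $U \cap M_\lambda \leq L$, the calculation just made also gives $N_C \cap M_\lambda = N_+$. Now apply Lemma~\ref{lemma:basic}(b) and Theorem~\ref{thm:levi}.

(c) Take $C$ and $\lambda$ as in (b). The space $P_\lambda / \Lambda N_C$ is closed in $G/\Lambda N_C$, so it is compact. The group $M_\lambda$ acts on it transitively, with point stabiliser $\Lambda N_+$. Hence $\Lambda N_+$ is cocompact in $M_\lambda$, and therefore in $L$.

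Write $u \in U_H$ as $xy$, with $x \in U(-C) \leq P_{\lambda^{-1}}$ and $y \in U(C) \leq P_\lambda$. Then $x = uy^{-1} \in P_\lambda$, so $x$ and $y$ lie in $M_\lambda$. Thus $x \in U_-$ and $y \in U_+$.
\end{proof}

The group $D := \Lambda_H U_H$ is open in $L$, and we claim that it has finite orbits on $L/D$. Given $g \in L$, only finitely many cosets $\mu g \mu^{-1} U_H$ occur as $\mu$ runs through $\Lambda_H$. So for all $\mu$ in a subgroup of finite index in $\Lambda_H$ we have $\mu g \mu^{-1} \in g U_H$, and hence $\mu g D = g D$. An open subgroup of the compact group $U_H$ also fixes $gD$, and the claim follows.

By Lemma~\ref{lemma:wall}(c), the group $L$ is compactly generated. There is therefore a connected, locally finite, $L$-invariant graph $\Sigma$ with vertex set $L/D$. Let $E$ be its space of ends.

\begin{prop} \label{prop:ends}
The graph $\Sigma$ is quasi-isometric to a tree, and $E$ is infinite. The vertices $t^{\mp n} D$ converge, as $n \to \infty$, to distinct ends $\omega_\pm$, and the following hold.
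\begin{enumerate}
\item[(a)] $N_+$ fixes $\omega_+$ and is transitive on $E \setminus \{\omega_+\}$. Hence $L$ is doubly transitive on $E$.
\item[(b)] If $\mu \in \Lambda$ is on the positive side, then $\mu^n \omega \to \omega_-$ for every end $\omega \neq \omega_+$.
\item[(c)] The stabiliser of both $\omega_+$ and $\omega_-$ in $L$ is $M$, and the stabiliser of $\omega_+$ is $N_+ M$.
\item[(d)] If $s_H \in L$ interchanges $\omega_+$ and $\omega_-$, then $s_H \in R$, and $w_{s_H}$ is a reflection in $H$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $D_+ := \Lambda_H U_+ = D \cap \Lambda N_+$. The group $\Lambda N_+$ is the ascending HNN extension of $D_+$ by $t$. Its Bass--Serre tree $T_+$ has vertex set $\Lambda N_+ / D_+$, and is regular of finite valency $d_+ + 1$, where $d_+ := |U_+ : t U_+ t^{-1}|$. Since $\Lambda N_+$ has finitely many orbits on $\Sigma$, the inclusion of vertex sets is an equivariant quasi-isometry $T_+ \to \Sigma$. Thus $E$ is the space of ends of $T_+$.

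The vertices $t^n D_+$ form a line in $T_+$, with ends $\omega_\pm$, and $\Lambda N_+$ fixes $\omega_+$. Regard $T_+$ as hanging from $\omega_+$. The compact group $t^{-n} U_+ t^n$ is transitive on each level below $t^{-n}D_+$, and so on the ends below this vertex. Therefore $N_+$ is transitive on $E \setminus \{\omega_+\}$. The stabiliser of $\omega_-$ in $N_+$ fixes the whole line, so it is $\bigcap_n t^n U_+ t^{-n} = U_0$. Each $\mu$ on the positive side translates the line towards $\omega_-$, which gives (b).

The same argument applies to $N_-$. If $\ker \rho_i = H$, then $U_i$ lies in $U_+$ or in $U_-$. Since $U_i \neq U_0$, either $d_+>1$ or $d_->1$. Hence $E$ is infinite, and (a) follows.

As $U_H = U_- U_+$, the stabiliser of $\omega_+$ in $U_H$ is $U_+$. So $\Lambda N_+$ is open in $L_{\omega_+}$. Being cocompact, it has finite index there. It follows that $A$ has finite index in $M' := L_{\omega_+} \cap L_{\omega_-}$, and in particular $M' \leq R$.

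Let $g \in M'$. By Lemma~\ref{lemma:weyl}, the map $w_g$ has finite order and fixes $H$ pointwise, so it is either trivial or a reflection. If it were a reflection then, by (\ref{eq:w}), for a suitable $j>0$ we would have $g t^{jn} g^{-1} D = t^{-jn} D \to \omega_+$. But $g t^{jn} g^{-1} D \to g\omega_- = \omega_-$. So $w_g = 1$ and $g \in M$. Conversely, if $g \in M$, then $g t^n D = t^n(t^{-n} g t^n) D$ stays within a bounded distance of $t^n D$, so $g \in M'$. This proves (c).

Finally, $s_H$ normalises $M' = M$, so it lies in $R$. It belongs to $L$ but not to $M$, so $w_{s_H}$ is a non-trivial map of finite order fixing $H$ pointwise.
\end{proof}

To replace $\Sigma$ by a tree we use the totally disconnected case of a theorem of Caprace, Cornulier, Monod and Tessera.

\begin{thm} {\normalfont(\cite[Theorem D]{CCMT})} \label{thm:ccmt}
Let $J$ be a non-amenable, hyperbolic, totally disconnected, locally compact group with a cocompact amenable closed subgroup. Then $J$ acts continuously and properly on a locally finite tree, without inversions, with two orbits of vertices, and doubly transitively on the ends. \qed
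\end{thm}

This applies to the closure $J$ of the image of $L$ in $\aut \Sigma$. Indeed, $J$ is hyperbolic because $\Sigma$ is quasi-isometric to a tree. It is non-amenable because it is doubly transitive on the infinite set $E$. The group $\Lambda N_+$ is amenable, so the closure of its image is amenable and cocompact. After suppressing any vertices of valency two, we obtain a thick locally finite tree $T_H$ on which $L$ acts, and whose space of ends is equivariantly homeomorphic to $E$.

\section{Subdegree growth and group structure}

For each wall $H$ choose an element $s_H$ as in Proposition~\ref{prop:ends}(d). Let $\mathcal N \leq R$ be generated by $M$ and these elements, and let $W \cong \mathcal N / M$ be its image in $\mathrm{GL}(V)$. This is a finite group, generated by reflections in the walls, and it permutes the walls.

Fix a cone $C$, and let $S$ be the set of reflections in the walls bounding $C$. By \cite[Chapter V, \S 3]{bourbaki}, the pair $(W,S)$ is a Coxeter system, and $W$ acts regularly on the set of cones. As $W$ fixes no non-zero vector, $|S| = k$. Put $B := B_C$ and $G^+ := \langle B, \mathcal N \rangle$.

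\begin{prop} \label{prop:bn}
The group $G^+$ is open and of finite index in $G$, and it is generated by $M$, $N_C$ and $N_{-C}$. The pair $(B, \mathcal N)$ is a Tits system in $G^+$, with $B \cap \mathcal N = M$ and Weyl group $W$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:wall}(a), for any wall $H$ and cone $C'$ the group $B_{C'} \cap L$ is $N_+ M$ or $N_- M$, according to the side of $H$ on which $C'$ lies. These two groups are distinct, by Proposition~\ref{prop:ends}. Hence distinct cones give distinct groups $B_{C'}$. By Lemma~\ref{lemma:weyl}(b), it follows that $B \cap \mathcal N = M$, and that no element of $S$ normalises $B$.

It remains to check that $sBn \subseteq BnB \cup BsnB$ whenever $n \in \mathcal N$ and $s = s_H$ for a wall $H$ bounding $C$. Take $C$ to be on the positive side of $H$, and choose $\lambda$ as in Lemma~\ref{lemma:wall}(b). Then $B = \con(\lambda) N_+ M$, so
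\[ sBn = \con(\lambda) \, s N_+ M n. \]
If $w_n C$ is on the positive side, then $N_+ M \leq B_{w_n C} = nBn^{-1}$, and so $sBn \subseteq BsnB$. Otherwise $w_{sn} C$ is on the positive side, and this case applies to $sn$. Double transitivity on $E$ gives $L \subseteq B \cup BsB$. Therefore
\[ sBn \subseteq \con(\lambda) L sn \subseteq Bsn \cup BsBsn \subseteq BsnB \cup BnB, \]
where we have used $s^2 \in M$.

For each wall bounding $C$, the group $L$ is generated by $M$, $N_+ \leq N_C$ and $N_- \leq N_{-C}$. Also $G^+$ contains $B_{-C}$, which is an $\mathcal N$-conjugate of $B$. This gives the stated generators. In particular $G^+$ contains $U$, so it is open. It contains a cocompact subgroup, so its index is finite.
\end{proof}

Let $\Delta$ be the spherical building of this Tits system, on which $G^+$ acts strongly transitively. Its set of chambers is the compact, totally disconnected space $G^+/B$. The chambers of the standard apartment correspond to the cones, and the stabiliser of the chamber $C'$ is $B_{C'}$.

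In the notation of the last proof, the minimal parabolic subgroup $B \cup BsB$ is $\con(\lambda) L$. The panel it defines is therefore homeomorphic to $L/N_+M$, and so to $E$. The normal subgroup $\con(\lambda)$ acts trivially on this panel. Since any cone may serve as $C$, we have the following.
\begin{itemize}
\item[$(*)$] If $\mu \in \Lambda$ lies in the relative interior of a facet of a cone, then $\con(\mu)$ fixes every chamber in the corresponding panel of $\Delta$.
\end{itemize}

Every standard parabolic subgroup is a finite union of finite products of minimal ones. It is thus the product of a compact set and $B$, and so is closed. The vertices of each type therefore form a compact Hausdorff space, and the chambers form a closed subset of the product of these spaces. This says that $\Delta$ is a {\it compact building} in the sense of \cite{GKVW}. The same holds for its irreducible factors $\Delta_1, \ldots, \Delta_f$, which are infinite and totally disconnected.

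An irreducible spherical building of rank at least two is {\it Moufang} if, for every half-apartment, the group of automorphisms acting trivially on all panels that contain two of its chambers is transitive on the apartments containing it.

\begin{thm} {\normalfont(\cite[Theorem 1.1]{GKVW})} \label{thm:gkvw}
An infinite, irreducible, compact, totally disconnected Moufang building $\Delta'$ of rank $l \geq 2$ is the building at infinity of a locally finite Bruhat--Tits building $X'$ of dimension $l$. Its topology is the one induced by $X'$, and the natural map from the isometry group of $X'$ to $\aut \Delta'$ is an isomorphism of topological groups. \qed
\end{thm}

\begin{prop} \label{prop:factors}
Each $\Delta_i$ is the building at infinity of a thick locally finite tree or Bruhat--Tits building $X_i$, and the action of $G^+$ on $\Delta_i$ extends to a continuous action on $X_i$.
\end{prop}

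\begin{proof}
Let $H$ be a wall bounding $C$ whose reflection $s$ belongs to the factor $\Delta_i$, with $C$ on the positive side.

Suppose first that $\Delta_i$ has rank one. Every panel of type $s$ projects bijectively onto $\Delta_i$, so we may identify $\Delta_i$ with $E$. Choose $\lambda$ as in Lemma~\ref{lemma:wall}(b). By $(*)$, both $\con(\lambda)$ and $\con(\lambda^{-1})$ act trivially on $\Delta_i$. By Proposition~\ref{prop:bn} and Lemma~\ref{lemma:wall}(b), these two groups together with $L$ generate $G^+$. So $G^+$ and $L$ induce the same permutation group on $\Delta_i$. An automorphism of the thick tree $T_H$ is determined by its action on the ends, and thus $G^+$ acts on $X_i := T_H$. A vertex of $T_H$ is determined by the partition of $E$ into open and closed sets that it induces, so its stabiliser is open.

Now suppose $\Delta_i$ has rank at least two. By Theorem~\ref{thm:gkvw}, it suffices to show that $\Delta_i$ is Moufang. Up to the action of $G^+$, every half-apartment comes from the cones on the positive side of some such wall $H$. The apartments containing it correspond to the chambers other than $C$ in the $s$-panel of $C$, that is, to $E \setminus \{\omega_+\}$.

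Consider a facet shared by two cones on the positive side, and choose $\mu \in \Lambda$ in its relative interior. Then $\mu$ is on the positive side. Let $J$ be any closed subgroup of $N_+$ normalised by $\Lambda$. By Lemma~\ref{lemma:wall}(a) and Theorem~\ref{thm:levi},
\[ J = (J \cap U_0)(J \cap \con(\mu)). \]
Let $J'$ be the subgroup of $J$ acting trivially on the panel corresponding to this facet. It is closed and normalised by $\Lambda$, and $J = (J \cap U_0)J'$ by $(*)$.

Starting with $J = N_+$, apply this to each of the finitely many such facets in turn. We obtain a subgroup $J''$ that acts trivially on all the corresponding panels and satisfies $N_+ = U_0 J'' = J'' U_0$. Since $U_0$ fixes $\omega_-$, the group $J''$ is transitive on $E \setminus \{\omega_+\}$. Hence $\Delta_i$ is Moufang.
\end{proof}

\begin{thm} {\normalfont(\cite[Theorem 1.1]{CC})} \label{thm:cc}
Suppose a locally compact group acts continuously and properly, by type-preserving automorphisms, on a thick locally finite Euclidean building. The action is strongly transitive if and only if the action on the building at infinity is strongly transitive. \qed
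\end{thm}

\begin{prop} \label{prop:proper}
The group $G$ is Euclidean of dimension $k$.
\end{prop}

\begin{proof}
The group $G^+$ acts continuously on $X := X_1 \times \cdots \times X_f$, a Euclidean building of dimension $k$ whose building at infinity is $\Delta$. We first show that this action is proper.

Let $\mathbb A$ be the apartment of $X$ bounded by the standard apartment of $\Delta$, and choose $x \in \mathbb A$. The group $\Lambda$ fixes the boundary of $\mathbb A$ pointwise, so it acts on $\mathbb A$ as a discrete group of translations. This action is faithful. For if $\mu \in \Lambda$ fixes $x$, then it acts on $X$ as an element of a compact group, so it preserves a compatible metric on the space of chambers of $\Delta$. By Proposition~\ref{prop:ends}(b), it must then lie on every wall bounding $C$, whence $\mu = 1$.

Let $(g_j)$ be a sequence in $G^+$ with $(g_j x)$ bounded. We must find a bounded subsequence of $(g_j)$. Since $\Lambda N_C$ is cocompact, we may assume $g_j = n_j \mu_j$, with $n_j \in N_C$ and $\mu_j \in \Lambda$. Each $n_j$ fixes the chamber $C$ at infinity. It also fixes a point of $X$, as it lies in a compact subgroup. So it preserves the Busemann functions centred at points of this chamber. These functions are therefore bounded on $(\mu_j x)$. Their restrictions to $\mathbb A$ include a system of affine coordinates, so $(\mu_j)$ takes only finitely many values.

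After passing to a subsequence, the $n_j$ converge on $X$ to an automorphism fixing the chamber $C$. The images of the chamber $-C$ under the $n_j$ then converge to a chamber opposite $C$. The chambers opposite $C$ form a single $N_C$-orbit, which is open because $U = U(C)U(-C)$. The stabiliser of $-C$ in $N_C$ is $U_0$, by Lemma~\ref{lemma:basic}(c). The orbit is thus homeomorphic to $N_C/U_0$, and $(n_j)$ is bounded. Hence the action is proper.

Let $G_1$ be the subgroup of $G^+$ that preserves types in $X$. It is open, normal and of finite index in $G^+$, so it contains $\con(a)$ for every $a \in \Lambda$. By Proposition~\ref{prop:bn} and Lemma~\ref{lemma:basic}(c), we have $G^+ = G_1 M$. Since $M$ fixes every chamber of the standard apartment, $G_1$ is strongly transitive on $\Delta$. By Theorem~\ref{thm:cc}, it is strongly transitive on $X$.
\end{proof}

We now drop the assumption made at the start of Section~\ref{section:walls}, and prove the results stated in the introduction.

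\begin{proof}[Proof of Theorem~\ref{thm:balls}]
If some $\Lambda N_C$ is not cocompact, then $b_r \geq c r^{k+1}$ by Proposition~\ref{prop:count}. Otherwise $G$ is Euclidean of dimension $k$ by Proposition~\ref{prop:proper}, and $b_r \asymp r^k$ by Proposition~\ref{prop:count} and Lemma~\ref{lemma:euclid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two cases are mutually exclusive. If $(m_r)$ is bounded then (ii) holds, so suppose it is unbounded. Then only finitely many points lie in suborbits of any given size.

Let $\Lambda \cong \Z^k$ be semiregular, and suppose $\lambda \in \Lambda$ normalises a compact open subgroup $O$. Both $K \cap O$ and its conjugate by $\lambda^n$ have index $|O : K \cap O|$ in $O$. So the points $\lambda^n \alpha$ lie in suborbits of size at most $|K : K \cap O| \, |O : K \cap O|$. There are thus only finitely many of these points, and $\lambda = 1$. Hence Theorem~\ref{thm:balls} applies.

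If $\Gamma$ has valency $v$, then $m_r \leq v^n$ whenever $b_n > r$. So a bound $b_n \geq c n^d$ implies $\log m_r = O(r^{1/d})$. The second alternative of Theorem~\ref{thm:balls} therefore gives (ii). The first gives (i), the lower bound coming from Lemma~\ref{lemma:euclid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dt}]
An element fixing a point has only finite cycles, because all suborbits are finite. So an element with an infinite cycle generates a semiregular group $\Lambda \cong \Z$. Suppose $\log m_r$ is not $O(\sqrt r)$. By the last two proofs, the assumption of Section~\ref{section:walls} holds with $k=1$. In this case $L = G$, and $D = U$ is compact. Thus Theorem~\ref{thm:ccmt} applies to $G$ itself, and gives a proper action on a locally finite tree $T$.

The compact group $K$ fixes a vertex $x$ of $T$. By primitivity $K$ is maximal, so $K = G_x$, and $\Omega$ may be identified with the part of the bipartition of $T$ containing $x$. Since $G$ is doubly transitive on the ends, $K$ is transitive on each sphere about $x$, by \cite[Lemma 3.1.1]{BM}.

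Let $m$ and $t+1$ be the valencies of $x$ and of its neighbours. Joining the points of $\Omega$ that lie at distance two in $T$ produces $\Gamma(m,K_{t+1})$, with $m \geq 2$ and $t \geq 1$, and $G$ is distance-transitive on this graph. If $t=1$ the graph is bipartite, contrary to primitivity. Finally, a permutation group has the same orbits on pairs as its closure.
\end{proof}

Two problems stand between Theorem~\ref{thm:main} and a complete description of intermediate growth. One is to show that superpolynomial subdegree growth forces the closure of a primitive group to contain an element with an infinite cycle. The other is to widen the gap when $k$ is the largest rank of a semiregular free abelian subgroup. Primitivity plays no part in the proof of Theorem~\ref{thm:main}, and it seems reasonable to hope that with its help the gap extends all the way down to polynomial growth. We have not been able to prove this.

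\begin{conjecture}
An infinite primitive permutation group with finite subdegrees is either Euclidean of some dimension, or satisfies $\log m_r = O(\log r)$.
\end{conjecture}

\end{document}
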